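\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times}
\usepackage{microtype,enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Pois}{\operatorname{Po}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\PHI}{\boldsymbol{\Phi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathsf c}
\newcommand{\sps}{\mathsf s}
\newcommand{\Val}{\mathcal P}
\newcommand{\J}{\mathcal J}
\title{Near the threshold, the random $k$-SAT energy\\ is asymptotic to the survey propagation prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that for every $k\ge3$, at density $\eps$ above the random $k$-SAT
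threshold, the minimum number of violated clauses per variable is
$(a_k+o(1))\,\eps/\ln(1/\eps)$ as $\eps\to0$. Here $-a_k$ is the slope of the
Survey Propagation complexity at the threshold. Thus the one-step replica
symmetry breaking formula for the energy is asymptotically exact there. We also
prove that the variational problem that determines the threshold has a unique
solution.
\end{abstract}

\section{Introduction}

Write $\PHI_k(N,M)$ for a uniformly random set of $M$ clauses, each on $k$
distinct variables out of $N$, and $V(\Phi)$ for the least number of clauses of
$\Phi$ that an assignment violates. Bayati, Gamarnik and Tetali~\cite{BGT}
showed that at each density $r$ the ratio $V(\PHI_k(N,\lceil rN\rceil))/N$
converges in probability to a constant $e_k(r)$, the \emph{energy}. By a theorem
of Carenini~\cite{Carenini}, for every $k\ge3$ there is a threshold $r_k$ at
which the limiting probability of satisfiability drops from one to zero.

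The one-step replica symmetry breaking (1RSB) cavity method predicts both $r_k$
and $e_k$. It places the threshold at the density where the complexity of Survey
Propagation (SP) changes sign~\cite{MZ,MMZ}. Above that density M\'ezard and
Zecchina~\cite{MZ} gave a formula for the energy, and the stability analysis of
Montanari, Parisi and Ricci-Tersenghi~\cite{MPR} suggests that it is exact on
some interval. Expanded at the threshold, it gives an energy of order
$\eps/\ln(1/\eps)$ at density $r_k+\eps$.

The prediction for the threshold is now a theorem. Ding, Sly and Sun~\cite{DSS}
established it for large $k$. Achlioptas and Vorobyev~\cite{AV1} showed for
every $k\ge3$ that above the predicted density all assignments violate at least
$cN$ clauses, with exponentially high probability and an unspecified $c>0$. In a
second paper~\cite{AV2} they proved satisfiability below that density and
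expressed $r_k$ as the minimum of an explicit functional. They note that their
argument gives neither uniqueness of the minimizer nor the 1RSB formula above
the threshold~\cite[\S\S1.2, 1.4]{AV2}.

Less is known about the energy. Panchenko~\cite{PanMP,PanZero} proved that
$e_k(r)$ is the supremum of the M\'ezard--Parisi functional over \emph{trials}
with any finite number of levels. Each trial gives a lower bound, as in the
interpolation method of Franz and Leone~\cite{FL} and Panchenko and
Talagrand~\cite{PT}, but an upper bound from this formula must control all
trials at once. The estimates of Coppersmith, Gamarnik, Hajiaghayi and
Sorkin~\cite{CGHS} and of Achlioptas, Naor and Peres~\cite{ANP} do not resolve
the limit $r\downarrow r_k$ at fixed $k\ge3$. In that limit, the best upper
bound we know of in the literature is $e_k(r_k+\eps)=O(\eps)$, obtained by
keeping an assignment that is optimal at $r_k$.

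\subsection{Our contribution}

We determine the best constant $c$ in the theorem of~\cite{AV1}, asymptotically
as the density decreases to the threshold, for every $k\ge3$.

\paragraph{The energy near the threshold (Theorem~\ref{thm:main}, informal).}
Let $X_1,\ldots,X_k$ be independent surveys drawn from the SP fixed point at
density $r_k$. As $\eps\downarrow0$,
\[
 e_k(r_k+\eps)\sim\frac{a_k\,\eps}{\ln(1/\eps)},
 \qquad a_k=-\E\ln(1-X_1\cdots X_k).
\]
Equivalently, permitting $\beta N$ violated clauses moves the threshold by
$(1+o(1))\beta\ln(1/\beta)/a_k$ as $\beta\downarrow0$.

\paragraph{All good trials agree with SP (Theorems~\ref{thm:trials}
and~\ref{thm:unique}, informal).}
A trial of nonnegative value at density $r_k+\eps$, with any number of levels,
assigns to small trees of constraints approximately the SP costs times one
common factor. This factor is at most $(1+o(1))/\ln(1/\eps)$. At $r_k$ itself,
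the SP fixed point is the only nontrivial optimal survey law.\bigskip

The bounds in~\cite[\S4.3]{AV1} give $0.98<2^ka_k<1.01$ for $k\ge10$. The
ten-atom approximation in~\cite[\S5.3]{AV1} gives $a_3\approx0.093$, a value
that we have not certified and do not use.

The lower bound on the energy is a routine application of interpolation. The new
part is the upper bound, which starts from the following observation. Two nearly
optimal trials must agree on how an optimal assignment treats a small piece of
the formula. Otherwise, opposite penalties on that piece would give two lower
bounds whose sum exceeds a trivial upper bound. This is the convexity principle
behind the differentiability of the Parisi formula~\cite{Tal,PanDiff}. We apply
it to variables of large degree. Such a variable has to impose one of two long
lists of constraints and chooses the cheaper one, so it compares their costs.
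Poisson degrees are unbounded, so every comparison we need occurs in the
formula.

We do not prove that the 1RSB formula is exact at any fixed $r>r_k$. It is not
expected to hold at all densities; see Bartha, Sun and Zhang~\cite{BSZ} for a
related model. Our argument needs no computation of its own, but it relies on
the computer-assisted results of~\cite{AV1,AV2}.

Section~\ref{sec:results} gives the definitions, states the theorems, and
reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:trials}.
Section~\ref{sec:comparison} proves the comparison between two trials and
deduces uniqueness. Section~\ref{sec:proportional} shows that trial costs are
proportional to SP costs, and Section~\ref{sec:scale} bounds the common factor.

\section{Survey Propagation and the reduction to trials}\label{sec:results}

Fix $k\ge3$. In the proofs we use the \emph{auxiliary model}, which has
$\Pois(rN)$ clauses whose literals are all independent and uniform. It can be
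coupled with $\PHI_k(N,\lceil rN\rceil)$ so that the two differ in $O(\sqrt N)$
clauses on average. One clause changes $V$ by at most one, so
$\E V/N\to e_k(r)$ in the auxiliary model and $e_k$ is $1$-Lipschitz.

\subsection{Expressions and the SP score}

An \emph{expression} is built from the symbol $w$, called a \emph{warning}, by
taking sums and minima. We write $\wedge$ for the minimum. One should think of
$w$ as the cost of satisfying a clause without using one of its variables, of a
sum as a conjunction, and of a minimum as a disjunction. Distinct occurrences of
$w$ are always evaluated independently. The size $|F|$ is the number of warnings
in $F$. We write $F^{+j}$ and $F^{\wedge j}$ for the sum and the minimum of $j$
independent copies of $F$; the empty sum is zero.

A \emph{gadget} is an expression built from $w$ using nonempty sums and minima
of exactly $k-1$ arguments. By nesting, a minimum of $j$ gadgets is a gadget
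whenever $j$ belongs to
\[
 \J=\{1+(k-2)i:\ i=0,1,2,\ldots\}.
\]

Let $x$ be a law on $[0,1)$ with moments $x_j$. Following~\cite{AV1}, call it
\emph{admissible} if $\int-\ln(1-u)\,x(du)<\infty$. Give each warning its own
independent surveys $X_1,\ldots,X_{k-1}\sim x$, and define
\[
 U_w=1-X_1\cdots X_{k-1},\qquad U_{A+B}=U_AU_B,\qquad
 U_{A\wedge B}=U_A+U_B-U_AU_B,
\]
with $U_0=1$. The \emph{SP cost} of $F$ is $\sps_x(F)=-\E\ln U_F$. Note that
$U_F$ is at least the product of $U_w$ over the warnings of $F$. With
$\mathbf i,\mathbf j$ independent $\Pois(kr/2)$ variables, the \emph{score}
of~\cite{AV1}, which is minus the complexity, is
\[
 \Gamma_r(x)=S_x(r)-(k-1)r\sum_{j\ge1}\frac{x_j^k}{j},\qquad
 S_x(r)=\E\,\sps_x(w^{+\mathbf i}\wedge w^{+\mathbf j}).
\]
The SP update sends $x$ to the law of $U_A(1-U_B)/U_{A\wedge B}$, where
$A=w^{+\mathbf i}$ and $B=w^{+\mathbf j}$.

\begin{proposition}[Achlioptas and Vorobyev]\label{prop:AV}
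We have $e_k(r_k)=0$. At density $r_k$, the SP iteration started from the point
mass $\delta_{1/2}$ converges to a fixed point $\eta\ne\delta_0$, and
\[
 I:=\int\frac{\eta(du)}{1-u}<\infty,\qquad \Gamma_{r_k}(\eta)=0,\qquad
 \partial_r\Gamma_r(\eta)\big|_{r=r_k}=a_k:=\sum_{j\ge1}\frac{\eta_j^k}{j}.
\]
\end{proposition}
The statements about $\eta$ are proved in~\cite[Theorem~2 and \S\S2.3,
3--5]{AV1} at the predicted density. That this density equals $r_k$ and has
zero energy is~\cite[Theorems~1.1 and~1.2]{AV2}. Unless another law is named,
$U_F$ and $\sps(F)$ refer to $\eta$. In particular, $\E U_F^{-1}\le I^{|F|}$.

\subsection{Hierarchical trials}

A \emph{trial} $\mu$ consists of numbers $0=y_0<y_1<\cdots<y_R$, with $R\ge1$,
and a measurable function $f:[0,1]^{R+1}\to[0,1]$. An \emph{input} is a vector
$(Z_0,\ldots,Z_R)$ of independent uniform variables. Let $F$ be a bounded
measurable function of finitely many independent inputs, and let $\E_j$ average
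over the $j$th coordinates of all of them. Define
\begin{equation}\label{eq:recursion}
 F_R=F,\qquad F_{j-1}=-\frac1{y_j}\ln\E_je^{-y_jF_j}\quad(1\le j\le R),
 \qquad \cc_\mu(F)=\E F_0.
\end{equation}
We call $\cc_\mu(F)$ the \emph{cost} of $F$ and omit $\mu$ when it is clear.
Let $f^{\wedge j}$ be the minimum of $f$ over $j$ fresh inputs. An expression
becomes a function of inputs when we set $w=f^{\wedge(k-1)}$. The \emph{value}
of the trial is
\[
 \Val_r(\mu)=S_\mu(r)-(k-1)r\,\cc_\mu(f^{\wedge k}),\qquad
 S_\mu(r)=\E\,\cc_\mu(w^{+\mathbf i}\wedge w^{+\mathbf j}).
\]

\begin{proposition}[Panchenko]\label{prop:MP}
For every $r>0$, $e_k(r)=\sup_\mu\Val_r(\mu)$.
\end{proposition}
Panchenko~\cite[Theorem~2.2]{PanZero} proves this, with the opposite sign
convention, for the trials $f=(Jh(Z_1,\ldots,Z_R))_+$, where $|h|\le1$ and
$J=J(Z_0)$ is a fair sign. For our slightly larger class we need in addition the
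interpolation bound $e_k(r)\ge\Val_r(\mu)$. It is proved in
Section~\ref{sec:comparison-proof}.

\subsection{The main results}

Throughout, $\Lambda=\ln(1/\eps)$.

\begin{theorem}[The energy near the threshold]\label{thm:main}
For every $k\ge3$, as $\eps\downarrow0$,
\[
 e_k(r_k+\eps)=(a_k+o(1))\,\eps/\Lambda .
\]
Moreover, $e_k'(r_k+\eps)=(a_k+o(1))/\Lambda$ along the points where $e_k$ is
differentiable.
\end{theorem}

\begin{theorem}[Trials of nonnegative value]\label{thm:trials}
Let $\eps\downarrow0$ along a sequence, and let $\mu=\mu_\eps$ be trials with
$\Val_{r_k+\eps}(\mu)\ge0$. Put $\tau=\cc_\mu(w)/\sps(w)$. Then
$\limsup\Lambda\tau\le1$, and for all fixed gadgets $A,B$,
\begin{equation}\label{eq:binary}
 \cc_\mu(A\wedge B)=\tau\,\sps(A\wedge B)+o(1/\Lambda).
\end{equation}
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:unique}
For every $k\ge3$, the only admissible laws $x$ with $\Gamma_{r_k}(x)\ge0$ are
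$\delta_0$ and $\eta$.
\end{theorem}
Every minimizer in the variational formula of~\cite{AV2} is generated by an SP
fixed point of zero complexity at $r_k$~\cite[\S7]{AV2}. So that minimizer is
unique.

\begin{corollary}[Finite formulas]\label{cor:finite}
Fix $k\ge3$ and $\zeta>0$. For every sufficiently small $\eps>0$ there is
$\gamma>0$ such that, for all large $N$, with probability at least
$1-e^{-\gamma N}$,
\[
 (1-\zeta)\frac{a_k\eps N}{\ln(1/\eps)}
 \le V\big(\PHI_k(N,\lceil(r_k+\eps)N\rceil)\big)
 \le(1+\zeta)\frac{a_k\eps N}{\ln(1/\eps)}.
\]
\end{corollary}
\begin{proof}
For a fixed number of clauses with independent literals, use
Theorem~\ref{thm:main} and the bounded differences inequality. Then condition on
the clauses being distinct and having distinct variables, as
in~\cite[\S2.3]{AV1}. This event has probability bounded away from zero.
\end{proof}

\subsection{The reduction}

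For an admissible law $x$ and $y>0$, let $\nu_{x,y}$ be the trial with $R=1$,
$y_1=y$ and $f=\mathbf1\{Z_1<X\}$, where $X=X(Z_0)$ has law $x$. In this trial
an expression $F$ is a nonnegative integer, which vanishes with conditional
probability $U_F$ given the surveys. Hence
\begin{equation}\label{eq:sandwich}
 U_F\le\E_1e^{-yF}\le U_F+e^{-y}.
\end{equation}
So $y\,\cc(F)$ increases to $\sps_x(F)$ as $y\to\infty$. In the same way
$y\,\cc(f^{\wedge k})$ increases to $\sum_jx_j^k/j$, and therefore
$y\Val_r(\nu_{x,y})\to\Gamma_r(x)$. For $x=\eta$,
\eqref{eq:sandwich} gives $\sps(F)-y\,\cc(F)\le e^{-y}I^{|F|}$. Averaging over
the Poisson counts, we get, uniformly in $y$,
\begin{equation}\label{eq:onestep}
 y\,\Val_{r_k+\eps}(\nu_{\eta,y})\ge\Gamma_{r_k+\eps}(\eta)-O(e^{-y})
 =(a_k+o(1))\eps-O(e^{-y}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:trials}]
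Put $r=r_k+\eps$. The choice $y=\Lambda+\ln\Lambda$ in~\eqref{eq:onestep} gives
$e_k(r)\ge(a_k-o(1))\eps/\Lambda$.

Choose $\mu$ with $\Val_r(\mu)\ge e_k(r)-\eps^2\ge0$, and pass to any
subsequence on which $\Lambda\tau$ has a limit $\lambda$. By
Theorem~\ref{thm:trials}, $\lambda\le1$. Since
$0\le\cc(w^{+i}\wedge w^{+j})\le i\,\cc(w)$, equation~\eqref{eq:binary} and
dominated convergence in the Poisson series give
$\Lambda S_\mu\to\lambda S_\eta$ and $\Lambda S_\mu'\to\lambda S_\eta'$,
uniformly on compact intervals. The clause terms of $\Val_t(\mu)/t$ and
$\Gamma_t(\eta)/t$ do not depend on $t$. By Proposition~\ref{prop:AV} we
therefore have, uniformly for $t\in[r_k,r]$,
\begin{equation}\label{eq:slope}
 \Lambda\,\partial_t\big(\Val_t(\mu)/t\big)=\lambda a_k/r_k+o(1).
\end{equation}
Now integrate, starting from $\Val_{r_k}(\mu)\le e_k(r_k)=0$. This gives
$e_k(r)\le(\lambda a_k+o(1))\eps/\Lambda$, which proves the first assertion and
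shows that $\lambda=1$.

One warning changes a cost by at most one, so $|S_\mu''|$ is bounded uniformly
in $\mu$. Also $\Val_t(\mu)\le e_k(t)$ for all $t$. If $e_k'(r)$ exists, it
follows that $\partial_r\Val_r(\mu)\to e_k'(r)$ as $\Val_r(\mu)\to e_k(r)$. So
we may choose $\mu$ above with $|\partial_r\Val_r(\mu)-e_k'(r)|\le\eps$.
Equation~\eqref{eq:slope} and $0\le\Val_r(\mu)\le\eps$ then give the second
assertion.
\end{proof}

\section{The comparison argument}\label{sec:comparison}

\subsection{Two trials and one formula}

The next proposition is the only link between different trials that we use.

\begin{proposition}[Comparison]\label{prop:comparison}
There is a constant $C=C(k)$ with the following property. Let
$r\in[r_k,r_k+1]$, let $A,B$ be gadgets, and put $n=|A|+|B|$ and
\[
 \err(\mu)=e^{Cn\ln n}\big((n+1)e_k(r)-\Val_r(\mu)\big).
\]
For all trials $\mu,\nu$ and all $\theta\in[0,1]$,
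\begin{equation}\label{eq:comp1}
 \big[\cc_\mu((A+\theta)\wedge B)-\cc_\mu(A\wedge B)\big]
 +\big[\cc_\nu(A\wedge(B+\theta))-\cc_\nu(A\wedge B)\big]
 \le\theta+\err(\mu)+\err(\nu).
\end{equation}
If the outermost operation of $A$ is a minimum, then also
\begin{equation}\label{eq:comp2}
 \cc_\mu(A\wedge B)-\cc_\mu(A\wedge B\wedge1)\le\err(\mu).
\end{equation}
\end{proposition}

We first collect standard facts about the recursion~\eqref{eq:recursion}, in a
form that does not depend on the number of levels.

\subsection{Recursion and cascade identities}

Fix a trial. For $y>0$, let $j(y)$ be the largest $j$ with $y_j\le y$, and put
$F^{[y]}=F_{j(y)}$. We call the coordinates $Z_0,\ldots,Z_{j(y)}$ of an input
\emph{$y$-outer}; $F^{[y]}$ depends only on these. The \emph{tilted law}
$\widetilde\Prb_F$ of the inputs has density
$\prod_{j=1}^Re^{-y_j(F_j-F_{j-1})}$.

The maps $F\mapsto F_j$ and $\cc$ are monotone, commute with adding constants,
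and are additive over functions of disjoint inputs. For such a sum the tilted
law is a product. Also $\cc(F^{[y]})=\cc(F)$.

\begin{lemma}[The recursion]\label{lem:recursion}
Let $F,G$ be bounded functions of the inputs, and let $y>0$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $-y^{-1}\ln\E\exp(-yF^{[y]})\le\cc(F)\le\E F^{[y]}$.
\item $\exp(-y(F\wedge G)^{[y]})\le\exp(-yF^{[y]})+\exp(-yG^{[y]})$.
\item If $0\le G\le F\le u$ and both depend only on $y$-outer coordinates, then
\[
 e^{-yu}\,\E(F-G)\le\cc(F)-\cc(G)\le e^{yu}\,\E(F-G).
\]
\item $\widetilde\E_FF^{[y]}\le\cc(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each step of the recursion reads
$e^{-yF_{j-1}}=(\E_j(e^{-yF_j})^{p})^{1/p}$ with $p=y_j/y$. Part (a) is
Jensen's inequality at the steps with $p\le1$. Part (b) is Minkowski's
inequality at the steps with $p>1$. For (c), put $H=G+z(F-G)$ and $j=j(y)$. The
derivative of $\cc(H)$ in $z\in[0,1]$ is $\widetilde\E_H(F-G)$. The tilted
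density equals $\exp(\sum_{i<j}(y_{i+1}-y_i)H_i-y_jH_j)$, which lies in
$[e^{-yu},e^{yu}]$. For (d), $\widetilde\E_FF_0=\cc(F)$, and
$y_j\widetilde\E_F(F_{j-1}-F_j)$ is an average of relative entropies, hence
nonnegative.
\end{proof}

We also use Ruelle's cascade~\cite{Ruelle}, on the logarithmic scale; see
\cite[Chapter~2]{PanBook}. Take the rooted tree of depth $R$ in which every
internal vertex has countably many children. Independently for each vertex of
depth $j-1$, label its children by the points of a Poisson process on
$\mathbb R$ with intensity $y_je^{y_jz}dz$. Let $E_\alpha$ be the sum of the
labels on the path to the leaf $\alpha$. Almost surely, finitely many $E_\alpha$
lie below any given number. Their minimum is attained at a unique leaf and has a
Gumbel law, so it is integrable.

For each input, place independent uniform variables on all vertices, including
the root. The path to $\alpha$ then supplies a value for each input, and so a
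value $F_\alpha$ of $F$. Put
\[
 \Delta F=\min_\alpha(E_\alpha+F_\alpha)-\min_\alpha E_\alpha .
\]
Clearly $\Delta(F\wedge G)=\Delta F\wedge\Delta G$. A \emph{$y$-family} is the
set of leaves below a vertex of depth $j(y)$.

\begin{lemma}[The cascade]\label{lem:cascade}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Up to reordering children, $(E_\alpha+F_\alpha-F_0)_\alpha$ is a cascade
with the original law, and the inputs at its minimizing leaf have law
$\widetilde\Prb_F$. Consequently $\E\Delta F=\cc(F)$. If $G$ uses other inputs,
then $\Delta(F+G)-\Delta F$ has the law of $\Delta G$.
\item The probability that two different $y$-families contain leaves with
$E_\alpha$ within $\theta$ of the minimum is at most $y\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the invariance of Bolthausen and Sznitman~\cite{BS}. Shift each
label of depth $j$ by $F_j-F_{j-1}$. Given the variables at smaller depths, the
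shifted labels of the children of a vertex, marked by their uniform variables,
form a Poisson process. Its intensity is $y_je^{y_jz}dz$ times the probability
measure with density $e^{-y_j(F_j-F_{j-1})}$. Induction on the depth proves (a).

For (b) we may assume $j=j(y)\ge1$. Let $g$ be the gap between the two smallest
family minima, and take $F=\theta\mathbf1\{Z_j<p\}$. As $p\to0$, we have
$\E\Delta F\sim p\,\E(g\wedge\theta)$ and
$\cc(F)\sim p(1-e^{-y_j\theta})/y_j$. These agree for all $\theta$, so $g$ is
exponential with rate $y_j\le y$.
\end{proof}

\subsection{Proof of the comparison}\label{sec:comparison-proof}

We use interpolation at zero temperature, as in~\cite{BGT,AMM}. Half of it runs
with the degrees revealed in advance, in the manner of Montanari~\cite{Mon} and
Salez~\cite{Salez}.

Fix a trial $\mu$. A \emph{field} is a literal together with a fresh warning
$w$; it charges $w$ if the literal is false. A \emph{system} consists of
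fields, clauses that charge one when violated, and an additional charge that is
an arbitrary function of the assignment. The least total charge over all
assignments is a function $F$ of the inputs. The \emph{cost of the system} is
$\cc(F)$.

\begin{lemma}[One interpolation step]\label{lem:step}
Fix a system and a probability law on literals. Let $d_{\rm c}$ be the mean
increase in cost on adding a clause with $k$ independent literals of this law,
and let $d_{\rm f}$ be the mean increase on adding a field with such a literal.
Then $d_{\rm c}-kd_{\rm f}+(k-1)\cc(f^{\wedge k})\ge0$.
\end{lemma}
\begin{proof}
Condition on the cascade and on the inputs of the system. Minimize, over leaves
$\alpha$ and assignments $\sigma$, the sum of $E_\alpha$ and the total charge of
$\sigma$ at $\alpha$. Let $q(u)$ be the probability that the minimum rises by
more than $u$ when we add the indicator that a random literal is false. Let
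$\bar q(u)$ be the same probability when we add $f_\alpha$ for a fresh input.

When the added function is a minimum of several functions, the rise is the least
of the individual rises. A clause is a minimum of $k$ indicators. Since
$0\le f\le1$, a field is a minimum of one indicator and $k-1$ copies of $f$. By
Lemma~\ref{lem:cascade}(a), the quantity in the statement equals
$\E\int_0^1(q^k-kq\bar q^{k-1}+(k-1)\bar q^k)\,du$. The integrand is
nonnegative by the AM--GM inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
\emph{The tree.} A \emph{socket} is a literal occurrence reserved for later use.
We attach a gadget to a literal $l$ recursively. To attach $w$, create a socket
carrying $\neg l$. To attach a sum, attach each summand. To attach
$A_1\wedge\cdots\wedge A_{k-1}$, create variables $z_1,\ldots,z_{k-1}$ and the
clause with literals $\neg l,z_1,\ldots,z_{k-1}$, and attach $A_i$ to $z_i$.

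Suppose that every socket holds a field and that all clauses must be satisfied.
By induction, the least charge is then the value of the gadget if $l$ is true,
and zero if $l$ is false. Let $\mathcal T$ be the tree obtained from a root
variable $z$ by attaching $A$ to $z$ and $B$ to $\neg z$. It has $n$ sockets. If
it has $p$ clauses, then $n\ge2+(k-2)p$, so it has $v=1+(k-1)p\le2n$ variables.

\emph{Marked copies.} Let $\Phi_0$ be an auxiliary formula of density $r/2$.
Take an independent infinite list of independent uniform literals, and regard
its first $H=\lceil krN/2+N^{2/3}\rceil$ entries as sockets. \emph{Mark} each
connected component of $\Phi_0$ that, together with all sockets on its
variables, is isomorphic to $\mathcal T$. Choose one isomorphism for each, using
only $\Phi_0$ and the multiset of sockets.

There are $(1+o(1))N^v$ ways to place the variables of $\mathcal T$. For each,
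the required clauses are present with probability
$(1+o(1))(rk!2^{-k-1}N^{1-k})^p$, and no other clause meets these variables
with probability $e^{-krv/2}+o(1)$. The socket counts at the $2v$ literals are
asymptotically independent $\Pois(kr/4)$ variables, so they take the required
values with probability at least $e^{-O(n)}/n!$. Each component is counted at
most $v!$ times. Thus the expected number of marked components is
$(\pi+o(1))N$ for some $\pi\ge e^{-Cn\ln n}$.

\emph{The first half.} For $t\in[0,1]$, take $\Pois(trN/2)$ clauses and
$\Pois((2-t)krN/2)$ fields, all on uniform literals. At $t=0$ the expected cost
is $NS_\mu(r)$. Its derivative in $t$ is $(rN/2)\E(d_{\rm c}-kd_{\rm f})$. By
Lemma~\ref{lem:step}, the expected cost at $t=1$ is at least
\[
 NS_\mu(r)-\tfrac12(k-1)rN\,\cc(f^{\wedge k}).
\]
Realize this last system as $\Phi_0$ with $\Pois(krN/2)$ fields on the initial
entries of the list.

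\emph{The penalty.} In every marked component, raise the charge for a violated
clause to $n+1$, and charge $\theta$ if the root is true. The cost of the
system is additive over the components of $\Phi_0$, and no component becomes
cheaper. On average only $O(N^{2/3})$ sockets hold no field. In a marked
component with all sockets filled, the least charge was at most $A\wedge B$. It
is now exactly $(A+\theta)\wedge B$, since violating a clause costs more than
$B$. So the expected cost rises by at least
$\pi N[\cc((A+\theta)\wedge B)-\cc(A\wedge B)]-o(N)$.

\emph{The second half.} Keep $\Phi_0$ and the penalty. For $t\in[0,1]$, put
$\Pois(trN/2)$ clauses and $\Pois((1-t)krN/2)$ fields on the initial entries of
the list. Except with probability $\exp(-\Omega(N^{1/3}))$, at least
$N^{2/3}/2$ sockets remain unused; the exceptional event contributes $o(1)$ to
the derivative of the expected cost. Given $\Phi_0$ and the multiset of sockets,
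their order is uniformly random. So an additional clause or field takes its
literals uniformly from the unused sockets. Sampling without replacement changes
$d_{\rm c}$ by $o(1)$. By Lemma~\ref{lem:step}, the expected cost falls by at
most $\frac12(k-1)rN\cc(f^{\wedge k})+o(N)$ between $t=0$ and $t=1$.

At $t=1$ there are no fields, and the clauses form an auxiliary formula $\Phi$
of density $r$. If we omit the penalty, the two halves prove
$e_k(r)\ge\Val_r(\mu)$, for any $r>0$.

\emph{Conclusion.} With the penalty, evaluate the total charge at an optimal
assignment of $\Phi$, chosen without reference to the trial. Let $N_+$ and
$N_-$ count the marked roots that it sets true and false. The charge is at most
$(n+1)V(\Phi)+\theta N_+$, so
\begin{equation}\label{eq:master}
 \Val_r(\mu)+\pi\big[\cc_\mu((A+\theta)\wedge B)-\cc_\mu(A\wedge B)\big]
 \le(n+1)e_k(r)+\theta\,\E N_+/N+o(1).
\end{equation}
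Repeat the argument with the trial $\nu$, charging $\theta$ for false roots
instead. Add the two inequalities, use $\E(N_++N_-)/N\to\pi$, and divide by
$\pi$. This proves~\eqref{eq:comp1}.

If the outermost operation of $A$ is a minimum, set the root true and all other
variables of $\mathcal T$ false. This violates one clause and incurs no other
charge. So before the penalty the least charge was at most $A\wedge B\wedge1$,
and we may subtract $\cc_\mu(A\wedge B\wedge1)$ in~\eqref{eq:master} in place of
$\cc_\mu(A\wedge B)$. Taking $\theta=0$ proves~\eqref{eq:comp2}.
\end{proof}

\subsection{Uniqueness at the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $x\ne\delta_0$ be admissible with $\Gamma_{r_k}(x)\ge0$.
Apply~\eqref{eq:comp1} with $r=r_k$, $\mu=\nu_{x,y}$, $\nu=\nu_{\eta,y}$ and
$\theta=1/y$. Multiply by $y$ and let $y\to\infty$. Since $e_k(r_k)=0$ and both
scores are nonnegative, the error terms have nonpositive limits. With
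$\psi(u)=-\ln(1-(1-e^{-1})u)$, bounded convergence gives
\[
 \E_x\,\psi\!\left(\frac{U_A(1-U_B)}{U_{A\wedge B}}\right)
 +\E_\eta\,\psi\!\left(\frac{U_B(1-U_A)}{U_{A\wedge B}}\right)\le1,
\]
where the subscript is the law of the surveys.

Suppose that $\sps_x(F)/\sps_x(w)<p/q<\sps(F)/\sps(w)$ for a gadget $F$ and
positive integers $p,q$. Take $A=F^{+qi}$ and $B=w^{+pi}$, and let $i\to\infty$.
By the law of large numbers, $U_B/U_A\to0$ under $x$ and $U_A/U_B\to0$ under
$\eta$. The left side tends to $2\psi(1)=2$, which is impossible. Exchanging $A$
and $B$ excludes the opposite inequality. Hence $\sps_x=\lambda\sps$ on gadgets
for some $\lambda>0$. For $F=w^{\wedge j}$ this says
\[
 \sum_{i\ge1}\frac{x_i^{(k-1)j}}i=\lambda\sum_{i\ge1}\frac{\eta_i^{(k-1)j}}i
 \qquad(j\in\J).
\]
Both moment sequences are positive and strictly decreasing. Letting $j\to\infty$
gives $x_1=\eta_1$ and $\lambda=1$. Cancelling the first terms and repeating
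gives $x_i=\eta_i$ for all $i$, so $x=\eta$.
\end{proof}

\section{Proportionality of costs}\label{sec:proportional}

From now on $\eps$, $\mu$ and $\tau$ are as in Theorem~\ref{thm:trials}, and all
assertions hold for sufficiently small $\eps$. Constants never depend on $\mu$.
Put
\[
 K=(\ln\Lambda)^2,\qquad\theta=\sqrt\eps .
\]
We have $e_k(r_k+\eps)\le\eps$. So at density $r_k+\eps$, every trial of
nonnegative value has error term at most $\eps e^{o(\Lambda)}$ in
Proposition~\ref{prop:comparison}, provided that $n=O(\Lambda/K)$.

\subsection{Two consequences of the comparison}

\begin{lemma}[Choices]\label{lem:choice}
For all gadgets $A,B$ with $|A|+|B|\le\Lambda^{3/4}$,
\[
 \Prb(\Delta A+\theta\le\Delta B)\le\E\frac{U_A}{U_{A\wedge B}}+\eps^{1/3}.
\]
\end{lemma}
\begin{proof}
Use~\eqref{eq:comp1} with $\nu=\nu_{\eta,y}$ and $y=2\Lambda$. This trial has
nonnegative value by~\eqref{eq:onestep}. The first bracket equals
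$\E[\theta\wedge(\Delta B-\Delta A)_+]$, which is at least
$\theta\,\Prb(\Delta A+\theta\le\Delta B)$. In the second bracket, the penalty
raises the minimum from $0$ to $\theta$ on the event $B=0<A$. Given the surveys,
this event has probability $U_{A\wedge B}-U_A$. By~\eqref{eq:sandwich} and
$\ln(a/b)\ge(a-b)/a$, the second bracket is at least
\[
 \frac{1-e^{-y\theta}}y\,\E\frac{U_{A\wedge B}-U_A}{U_{A\wedge B}+e^{-y}}
 \ge\theta\Big(1-\E\frac{U_A}{U_{A\wedge B}}-e^{-y}I^n-y\theta\Big).
\]
After division by $\theta$, all errors are at most $\eps^{1/2-o(1)}$.
\end{proof}

\begin{lemma}[Small warnings]\label{lem:small}
For each $\kappa\in(0,1)$ there is $c>0$ such that
\[
 \Prb\big(w^{[y]}>K/\Lambda\big)\le e^{-cK}
 \qquad\text{whenever }\sqrt\Lambda\le y\le(1-\kappa)\Lambda .
\]
\end{lemma}
\begin{proof}
Let $A$ and $B$ each be the minimum of $k-1$ sums of
$\lceil3\Lambda/K\rceil$ warnings. Put $F=A\wedge B$, so that
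$n=|F|=O(\Lambda/K)$. If all $n$ warnings have $w^{[y]}>K/\Lambda$, then
$F^{[y]}\ge3-\ln(2k)/y\ge2$ by Lemma~\ref{lem:recursion}(b).
Using~\eqref{eq:comp2}, monotonicity and Lemma~\ref{lem:recursion}(c) in turn,
\begin{align*}
 \eps e^{o(\Lambda)}\ge\cc(F)-\cc(F\wedge1)
 &\ge\cc\big(F^{[y]}\wedge(1+1/\Lambda)\big)-\cc\big(F^{[y]}\wedge1\big)\\
 &\ge\Lambda^{-1}e^{-y-1}\,\Prb\big(w^{[y]}>K/\Lambda\big)^n .
\end{align*}
Since $\eps e^y\le e^{-\kappa\Lambda}$, taking $n$th roots proves the claim.
\end{proof}

Note that $w^{[y]}\le1$ and that $e^{-cK}$ is smaller than every negative power
of $\Lambda$. So in the same range of $y$,
\begin{equation}\label{eq:moments}
 \E(w^{[y]})^2\le2K^2/\Lambda^2,\qquad\cc(w)\le\E w^{[y]}\le2K/\Lambda .
\end{equation}

\subsection{Comparing long sums}

\begin{proposition}[Proportionality]\label{prop:proportional}
Every gadget $F$ with $|F|\le\Lambda^{1/100}$ satisfies
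$|\cc(F)-\tau\sps(F)|\le\Lambda^{-11/10}$.
\end{proposition}
\begin{proof}
Put $n=|F|$, $i=\lceil\sqrt\Lambda\rceil$ and $y=\Lambda/(nK\sqrt i)$. Then
$\sqrt\Lambda\le y\le\Lambda/2$.

\emph{Concentration.} Since $F$ is at most the sum of its warnings,
\eqref{eq:moments} gives $\E(F^{[y]})^2\le2n^2K^2/\Lambda^2$. Together with
$\E F^{[y]}\ge\cc(F)$ and $e^{-z}\le1-z+z^2/2$ for $z\ge0$, this gives
\[
 \E\exp(-yF^{[y]})\le\exp\big(-y\,\cc(F)+y^2n^2K^2/\Lambda^2\big).
\]
The same holds for $w$, with $1$ in place of $n$. So if $G=F^{+i}$, or
$G=w^{+j}$ with $j\le2ni$, then $\E\exp(-yG^{[y]})\le e^{2-y\cc(G)}$. Apply
Lemma~\ref{lem:recursion}(a),(b) to the minimum of $G$ and the constant
$\cc(G)$. This gives $\E[\Delta G\wedge\cc(G)]\ge\cc(G)-\ln(1+e^2)/y$. As
$\E\Delta G=\cc(G)$, we obtain
\begin{equation}\label{eq:concentration}
 \E|\Delta G-\cc(G)|\le5/y .
\end{equation}

\emph{Comparison.} Put $j_\pm=\lceil i\,\sps(F)/\sps(w)\pm i^{3/4}\rceil\le2ni$,
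and take $A=F^{+i}$ and $B=w^{+j_+}$. Since $I<\infty$, the variable
$\ln(U_A/U_B)$ has variance $O(n^2i)=o(i^{3/2})$. Its mean is at least
$i^{3/4}\sps(w)$. Hence
$\E[U_B/U_{A\wedge B}]\le\E[1\wedge(U_B/U_A)]=o(1)$. By Lemma~\ref{lem:choice},
$\Delta A\le\Delta B+\theta$ with probability at least $1/2$.
Then~\eqref{eq:concentration} gives
\[
 i\,\cc(F)\le j_+\cc(w)+\theta+20/y .
\]
The same argument with $j_-$ gives $i\,\cc(F)\ge j_-\cc(w)-\theta-20/y$, which
is trivial if $j_-\le0$. Dividing by $i$ and using~\eqref{eq:moments},
\[
 |\cc(F)-\tau\sps(F)|=O\big((i^{-1/4}+ni^{-1/2})K/\Lambda\big)
 =O(K\Lambda^{-9/8}).\qedhere
\]
\end{proof}

\section{The common factor}\label{sec:scale}

We prove $\limsup\Lambda\tau\le1$ by contradiction. Passing to a subsequence,
assume that $\Lambda\tau\ge1+3\kappa$ for a fixed $\kappa\in(0,1/3)$, and put
\[
 y=(1+\kappa)/\tau .
\]
By~\eqref{eq:moments}, $\sqrt\Lambda\le y\le(1-\kappa)\Lambda$, so
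Lemma~\ref{lem:small} applies to $y$. Proposition~\ref{prop:proportional} gives
\begin{equation}\label{eq:prop}
 \cc(F)=\tau\,(\sps(F)+o(1))\qquad\text{for gadgets of size }\Lambda^{o(1)}.
\end{equation}
Constants may now depend on $\kappa$.

We will bound $\Prb(\Delta W\ge u)$ in two ways, where $W$ is a minimum of many
warnings. Lemma~\ref{lem:small} makes it at most about $e^{-yu}$, while
comparison with SP makes it at least about $e^{-u/\tau}$. These probabilities
are much smaller than the error in Proposition~\ref{prop:proportional}. We
therefore first turn Lemma~\ref{lem:choice} into a two-sided estimate.

\subsection{A nearly deterministic gadget}

Put $b_j=\eta_j^{k-1}$, so that $1=b_0>b_1>b_2>\cdots>0$. Choose $\ell\in\J$
with $\ell\sim\sqrt{\ln\Lambda}$, and define
\[
 n_0=\lceil b_1^{-\ell}\rceil,\qquad D=(w^{\wedge\ell})^{+n_0}.
\]
This is a gadget of size $\Lambda^{o(1)}$.

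\begin{lemma}[The SP weight of $D$]\label{lem:deterministic}
For each fixed integer $z$, we have $\E U_{D^{+j}}^z=(1+o(1))e^{-jz}$ uniformly
for $j\le K^7$. For fixed $j\ge1$ and $p\in\J$,
\begin{equation}\label{eq:coin}
 \cc\big((D^{+j})^{\wedge p}\big)/\tau\longrightarrow-\ln\big(1-(1-e^{-j})^p\big).
\end{equation}
In particular, $\cc(D)/\tau\to1$.
\end{lemma}
\begin{proof}
The variable $P=1-U_{w^{\wedge\ell}}$ has moments $\E P^i=b_i^\ell$. Since
$I=\sum_{i\ge0}\eta_i$, we have $\eta_i\le I/i$, and so $b_i\le I^2/i^2$. Hence
$\sum_{i\ge2}i^{|z|}b_i^\ell=O(b_2^\ell)$, and the binomial series gives
$\E(1-P)^z=1-zb_1^\ell+O(b_2^\ell)$. Thus $\ln\E U_D^z=-z+O(e^{-c\ell})$. The
first claim follows, since $K^7e^{-c\ell}\to0$. The cases $z=\pm1$ show that
$\ln U_{D^{+j}}\to-j$ in $L^2$. So $\sps((D^{+j})^{\wedge p})$ converges to the
right side of~\eqref{eq:coin}, and we apply~\eqref{eq:prop}.
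\end{proof}

\subsection{Ties are rare}

\begin{lemma}[The tilt can be detected]\label{lem:tilt}
The laws of the $y$-outer coordinates of the inputs of $D$ under $\Prb$ and
under $\widetilde\Prb_D$ are at total variation distance at least $c/K$.
\end{lemma}
\begin{proof}
Put $X=D^{[y]}/\tau\ge0$ and $p=k-1$. Then $\E X\ge\cc(D)/\tau=1-o(1)$. The
limit in~\eqref{eq:coin} has the form $j-\ln p+\zeta_j$, where $\zeta_j\ge0$ and
$\zeta_j\to0$ as $j\to\infty$.

We first show that $X$ fluctuates. Lemma~\ref{lem:recursion}(a),(b), applied to
$(D^{+j})^{\wedge p}$, gives
\[
 \big(\E e^{(1+\kappa)(1-X)}\big)^j\ge p^{\kappa}e^{-(1+\kappa)\zeta_j-o(1)} .
\]
For a large fixed $j$, the right side exceeds a constant greater than one. Since
$1-X\le1$, it follows that $\E(1-X)_+$ is bounded away from zero. Hence so is
$\E|X-X'|\ge\E|X-\E X|$, where $X'$ is an independent copy.

Next we show that $\E X$ exceeds one. Let $X_i,X_i'$ be independent copies of
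$X$. For every fixed $j$, Lemma~\ref{lem:recursion}(a) and monotonicity give
\[
 j-\ln p-o(1)\le\E\Big[\sum_{i\le j}X_i\wedge\sum_{i\le j}X_i'\Big]
 =j\,\E X-\frac12\E\Big|\sum_{i\le j}(X_i-X_i')\Big| .
\]
By Khintchine's inequality, the last expectation is at least
$\sqrt{j/3}\,\E|X-X'|$. Taking $j$ large and fixed gives $\E X\ge1+c$.

On the other hand, $\widetilde\E_DX\le1+o(1)$ by Lemma~\ref{lem:recursion}(d).
So $\E X-\widetilde\E_DX\ge c\,\E X$, for another constant $c>0$. The variable
$X$ is a sum of $n_0$ independent terms in $[0,\Lambda]$. By
Lemma~\ref{lem:small}, each exceeds $K$ with probability at most $e^{-cK}$.
Hence $\operatorname{Var}X\le K\E X+o(1)$ and $\E X^2\le2K(\E X)^2$. Let
$\varphi$ be the tilted density of the $y$-outer coordinates. By
Cauchy--Schwarz,
\[
 c\,\E X\le\E[X(1-\varphi)_+]\le\sqrt{2K}\,\E X\,\sqrt{\E(1-\varphi)_+}\,,
\]
and $\E(1-\varphi)_+$ is the total variation distance.
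\end{proof}

Put $m=\lceil K^2\rceil$, $d=m^3$ and $L=D^{+d}$.

\begin{lemma}[Two-sided choices]\label{lem:twosided}
Uniformly over gadgets $G$ with $|G|\le\sqrt\Lambda$, on inputs disjoint from
those of $L$,
\[
 \Prb(\Delta G>\Delta L)=\E\frac{U_L}{U_L+U_G}+O(e^{-cm^2}).
\]
\end{lemma}
\begin{proof}
Let $\alpha_L$ and $\alpha_G$ minimize $E_\alpha+L_\alpha$ and
$E_\alpha+G_\alpha$. At $\alpha_L$, the inputs of the $d$ copies of $D$ in $L$
are independent with law $\widetilde\Prb_D$, by Lemma~\ref{lem:cascade}(a). At
$\alpha_G$ they are independent with law $\Prb$, since $\alpha_G$ does not
depend on them. Lemma~\ref{lem:tilt} gives an event of the $y$-outer coordinates
whose probabilities under these two laws differ by at least $c/K$. If the two
leaves lie in one $y$-family, the number of copies satisfying this event is the
same at both. By Hoeffding's inequality at each leaf, this has probability at
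most $2e^{-cd/K^2}\le2e^{-cm^2}$.

Suppose instead that the leaves lie in different $y$-families and that
$|\Delta G-\Delta L|\le\theta$. Then, in the cascade shifted by $L\wedge G$, two
families come within $\theta$ of the minimum. By Lemma~\ref{lem:cascade} this
has probability at most $y\theta$. Since $m^2=o(\Lambda)$, we conclude that
$\Prb(|\Delta G-\Delta L|\le\theta)=O(e^{-cm^2})$.

Now apply Lemma~\ref{lem:choice} to $(L,G)$ and to $(G,L)$. In either bound,
replacing the denominator $U_{L\wedge G}$ by $U_L+U_G$ changes the ratio by at
most $U_L$, and $\E U_L\le2e^{-d}$. The two resulting ratios sum to one, which
proves the claim.
\end{proof}

\subsection{Completion of the theorem on trials}

\begin{proof}[Proof of Theorem~\ref{thm:trials}]
Fix an integer $h$ so large that $(1+\kappa)(h-3)>h$ and that $\J$ contains a
number $p\in[e^{h-1},e^{h-3/4}]$. Put
\[
 u=(h-3)m\tau,\qquad B=D^{+(d+m)},
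\]
with $B$ independent of $L$. Let $Q$ be the conditional probability that
$\Delta(B+w)>\Delta L$ for a fresh warning $w$, given the cascade and the inputs
of $B$ and $L$.

\emph{Step 1: $Q$ is rarely small.} Fix $j\in\J$. Since
$\Delta(B+w^{\wedge j})$ is the minimum of $j$ conditionally independent copies
of $\Delta(B+w)$, we have $\E Q^j=\Prb(\Delta(B+w^{\wedge j})>\Delta L)$. Put
$\rho=U_B/(U_B+U_L)$ and $P=1-U_{w^{\wedge j}}$. Lemma~\ref{lem:twosided} gives
\begin{equation}\label{eq:Qmoments}
 \E Q^j=\E\frac{1-\rho}{1-\rho P}+O(e^{-cm^2})
 =\sum_{i\ge0}\E[(1-\rho)\rho^i]\,b_i^j+O(e^{-cm^2}).
\end{equation}
The first and last expressions also agree for $j=0$.

Let $\Pi$ be a nonzero polynomial whose exponents are among $0$ and the first
$2h$ elements of $\J$, and which vanishes together with its derivative at
$b_0,\ldots,b_{h-1}$. It exists because there are $2h+1$ coefficients and $2h$
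linear conditions. By Descartes' rule of signs, all its coefficients are
nonzero, these zeros are exactly double, and it has no other positive zeros.
Normalize it by $\Pi(0)=1$. Then $\Pi\ge0$ on $[0,1]$, and $\Pi\ge1/2$ on
$[0,q_0]$ for some constant $q_0>0$. By~\eqref{eq:Qmoments} and
Lemma~\ref{lem:deterministic},
\begin{equation}\label{eq:Qsmall}
 \Prb(Q\le q_0)\le2\,\E\Pi(Q)=O\big(\E\rho^h+e^{-cm^2}\big)=O(e^{-hm}),
\end{equation}
where we used $\E\rho^h\le\E U_B^h\,\E U_L^{-h}$.

\emph{Step 2: $B$ is sometimes much cheaper than $L$.} Consider
\[
 B^*=D^{+(d-(h-2)m)}+\big((D^{+(h-1)})^{\wedge p}\big)^{+m}.
\]
Since $p\ge e^{h-1}$ and $-\ln(1-e^{-1})<1/2$, equation~\eqref{eq:coin} shows
that the second summand has cost at most $m\tau/2$. Hence
\[
 \E(\Delta L-\Delta B^*)\ge(h-2)m\,\cc(D)-m\tau/2\ge u+\tau .
\]
Also $\Delta L-\Delta B^*\le|L|\le\Lambda$. So
$\Prb(\Delta L-\Delta B^*\ge u)\ge\tau/\Lambda\ge\Lambda^{-2}$. Choosing one
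argument in each of the $m$ displayed minima writes $B^*$ as a minimum of $p^m$
functions, each of which is a copy of $B$ independent of $L$. By a union bound
and $\ln\Lambda=o(m)$,
\begin{equation}\label{eq:slack}
 \Prb(\Delta L-\Delta B\ge u)\ge\Lambda^{-2}p^{-m}\ge e^{-(h-1/2)m}.
\end{equation}

\emph{Step 3: the lower tail bound.} Take $j\in\J$ with $j\sim K^{3/2}$, and
put $W=w^{\wedge j}$. By~\eqref{eq:Qsmall} and~\eqref{eq:slack}, with
probability at least $e^{-hm}$ we have both $\Delta L-\Delta B\ge u$ and
$Q>q_0$. On this event, $\Delta(B+W)-\Delta B\ge u$ with conditional probability
at least $q_0^j$. Since $j=o(m)$, Lemma~\ref{lem:cascade}(a) gives
\begin{equation}\label{eq:lower}
 \Prb(\Delta W\ge u)\ge e^{-hm-o(m)}.
\end{equation}

\emph{Step 4: the upper tail bound.} Let $\mathcal A$ be the event
$W^{[y]}>K/\Lambda$. On $\mathcal A$ all $j$ warnings of $W$ have
$w^{[y]}>K/\Lambda$, so $\Prb(\mathcal A)\le e^{-cKj}$ by
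Lemma~\ref{lem:small}. Put $G=(W\wedge(u-1/y))^{[y]}\in[0,u]$. Outside
$\mathcal A$ we have $yW^{[y]}\le K$, and Lemma~\ref{lem:recursion}(b) gives
\[
 (W\wedge u)^{[y]}\le W^{[y]}\le G+y^{-1}e^{K+1-yu}.
\]
Let $G'$ equal $u$ on $\mathcal A$ and $G$ elsewhere. Then
$(W\wedge u)^{[y]}\le G'+y^{-1}e^{K+1-yu}$ everywhere. By
Lemma~\ref{lem:recursion}(c), $\cc(G')-\cc(G)\le ue^{yu}\Prb(\mathcal A)$.
Therefore
\[
 \Prb(\Delta W\ge u)\le y\big[\cc(W\wedge u)-\cc(W\wedge(u-1/y))\big]
 \le e^{K+1-yu}+yu\,e^{yu-cKj}.
\]
Here $yu=(1+\kappa)(h-3)m$, $K=o(m)$ and $Kj/m\to\infty$. So the right side is
$e^{-(1+\kappa)(h-3)m+o(m)}$. By the choice of $h$, this
contradicts~\eqref{eq:lower}. Hence $\limsup\Lambda\tau\le1$.

\emph{Step 5: binary minima.} We return to the original sequence and
prove~\eqref{eq:binary}; for $k>3$ the expression $A\wedge B$ need not be a
gadget. Since $\Lambda\tau$ is bounded, we may assume that
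$\Lambda\tau\to\lambda$. For fixed gadgets $A,B$, let $q_A(t)$ and $q_B(t)$ be
the conditional probabilities of $\Delta A>t$ and $\Delta B>t$ given the
cascade. For every $j\ge0$, reading $A\wedge B^{\wedge0}$ as $A$,
\[
 \cc(A\wedge B^{\wedge j})=\E\int_0^\infty q_A(t)\,q_B(t)^j\,dt,\qquad
 \sps(A\wedge B^{\wedge j})=\sum_{i\ge1}\frac{\E(1-U_A)^i}{i}\big(\E(1-U_B)^i\big)^j .
\]
These are the $j$th moments of finite positive measures $\mathfrak m_\mu$ and
$\mathfrak m$ on $[0,1]$. When $j$ is a multiple of $k-2$, the expression is a
gadget. For these $j$, Proposition~\ref{prop:proportional} shows that the $j$th
moment of $\Lambda\mathfrak m_\mu$ converges to that of $\lambda\mathfrak m$.
Polynomials in $q^{k-2}$ are dense in $C[0,1]$, so
$\Lambda\mathfrak m_\mu\to\lambda\mathfrak m$ weakly. Convergence of the first
moments is~\eqref{eq:binary}.
\end{proof}

\end{document}
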